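\documentclass[12pt, a4paper]{amsart}

\usepackage[hmargin=30mm, vmargin=25mm, includefoot, twoside]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[bookmarksopen=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\def\K{\mathfrak K}
\def\N{\mathbb N}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\Nd{\mathcal N}
\def\Cq{C^*_{uq}}
\def\tr{\mathrm{tr}}
\def\Tr{\operatorname{Tr}}
\def\Ent{\operatorname{Ent}}
\def\rank{\operatorname{rank}}
\def\diag{\operatorname{diag}}
\def\loc{\mathrm{loc}}

\begin{document}

\title[Averaging projections and quasi-local $K$-theory]{Averaging projections and the $K$-theory of quasi-local algebras}
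\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Asymptotic expanders, Ghost operators, $K$-theory, Quasi-local algebras, Roe algebras.}

\begin{abstract}
We construct a sequence of finite $4$-regular graphs for which the inclusion of the Roe algebra into the quasi-local algebra is neither injective nor surjective on $K_0$. The same holds for the uniform algebras. The kernel contains the difference of the averaging projections of two sequences of asymptotic expanders. In the opposite direction, we show that the Roe algebra and the quasi-local algebra of the Arzhantseva--Guentner--\v{S}pakula space have the same $K$-theory, although this space does not have Property A.
\end{abstract}

\maketitle

\parskip 4pt

\noindent\textit{Mathematics Subject Classification} (2020): 46L80, 19K56, 51F30, 05C48.

\section{Introduction}

Let $X$ be a metric space with bounded geometry and $H_0$ a non-zero separable Hilbert space. Two $C^*$-algebras of operators on $\ell^2(X;H_0)$ go back to Roe's work on index theory \cite{Roe88}: the Roe algebra $C^*(X;H_0)$, and the quasi-local algebra $C^*_q(X;H_0)$, which contains it. For $H_0=\C$ these are the uniform algebras $C^*_u(X)$ and $\Cq(X)$. For infinite-dimensional $H_0$ we write $C^*(X)$ and $C^*_q(X)$. Indices of Dirac operators lie in the $K$-theory of the Roe algebra, while those of uniform pseudodifferential operators lie in the $K$-theory of the quasi-local algebra \cite{Eng18}. One would therefore like to know whether the \emph{comparison map}
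\[
\iota_*: K_*(C^*(X;H_0))\longrightarrow K_*(C^*_q(X;H_0))
\]
induced by the inclusion is an isomorphism.

Li, Nowak, \v{S}pakula and Zhang \cite{LNSZ21} proposed to separate $C^*_u(X)$ from $\Cq(X)$ by the averaging projection of a sequence of finite spaces. They proved that this projection is quasi-local exactly when the spaces are asymptotic expanders. It turned out that the projection then already lies in $C^*_u(X)$ \cite{KLVZ21}, and the algebras were first separated by Ozawa \cite{Oza25} by other means. It is now known that they coincide if and only if $X$ has Property A. Sufficiency is due to \v{S}pakula and Zhang \cite{SZ20}, and necessity to Fu, Li and Zhang \cite{FLZ26}.

The strongest result so far on the comparison map is due to Li, Zhang and Zhu \cite{LZZ26a}. They show that for expanders of logarithmic girth, $\iota_*$ is not surjective on $K_0$ in the \emph{uniform} case, by bounding the growth of the ranks of ghost classes in $C^*_u(X)$. They leave three problems open: whether surjectivity can fail in the non-uniform case (see also \cite[Section 1.1]{FLZ26}), whether injectivity can fail at all, and whether $\iota_*$ is surjective for coarsely embeddable graphs of large girth, such as those of \cite{AGS12}. Our main result settles the first two.

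\begin{introthm}[Theorem \ref{thm:main}]\label{intro:A}
There is a coarse disjoint union $X$ of finite connected $4$-regular graphs with large girth such that, for every non-zero separable Hilbert space $H_0$, the map
\[
\iota_*: K_0(C^*(X;H_0))\longrightarrow K_0(C^*_q(X;H_0))
\]
has uncountable kernel and uncountable cokernel.
\end{introthm}

The kernel is detected by the projections studied in \cite{LNSZ21}. Thus averaging projections do distinguish the two algebras, through the relations between their classes.

\begin{introthm}[Proposition \ref{prop:equal} and Theorem \ref{thm:main}]\label{intro:B}
The space $X$ contains two sequences of asymptotic expanders whose averaging projections $P^+,P^-\in C^*_u(X)$ satisfy
\[
[P^+]=[P^-]\quad\text{in } K_0(\Cq(X)),
\]
while $[P^+]-[P^-]$ has infinite order in $K_0(C^*_u(X))$ and in $K_0(C^*(X))$.
\end{introthm}

Here is the idea. The constant functions on a box $\{1,\dots,q\}^m$ are the only harmonic cubical cochains. The resolvents of the cubical Dirac operator therefore give a path of formal differences of projections, all of trace one, which ends at the averaging projection. We build graphs of valency four on which the heat kernels of the box belong to the uniform Roe algebra, with $m$ much larger than $q$. Estimates that do not depend on $m$ show that the whole path is quasi-local. On the other hand, a localisation argument shows that on the part of the graphs carrying the start of the path, every ghost class of the Roe algebra has trace zero.

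Several ingredients are borrowed. The comparison of two traces is Higson's method (see \cite{HLS02,WY12}). The localisation uses the Bott--Dirac operator \cite{HKT98} in the manner of Yu \cite{Yu00}, and is related to results in \cite{Fin14,DWY23}. The use of well-spread subspaces to produce quasi-local operators is Ozawa's \cite{Oza25}, testing quasi-locality by commutators comes from \cite{ST19}, and our estimate for random signings is a crude relative of those in \cite{BL06}.

We also solve the third problem for the non-uniform algebras of the space in \cite{AGS12}.

\begin{introthm}[Theorem \ref{thm:cover}]\label{intro:C}
Let $X$ be a coarse disjoint union of the $\Z/2$-homology covers of a sequence of finite connected graphs with bounded valency and large girth. Then $\iota_*:K_*(C^*(X))\to K_*(C^*_q(X))$ is an isomorphism.
\end{introthm}

The space in \cite{AGS12} is of this form and does not have Property A. So its two algebras are different by \cite{FLZ26}, yet they have the same $K$-theory. We do not decide whether $\iota_*$ is an isomorphism for all spaces that coarsely embed into Hilbert space.

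Section \ref{sec:pre} fixes notation and studies ghosts on graphs with large girth. Section \ref{sec:obs} gives an obstruction for a class to come from the Roe algebra. Section \ref{sec:box} contains the analysis on a box, and Section \ref{sec:graphs} the construction of the graphs. Theorems \ref{intro:A} and \ref{intro:B} are proved in Section \ref{sec:main}, and Theorem \ref{intro:C} in Section \ref{sec:cover}. Section \ref{sec:questions} lists what remains open.

\section{Preliminaries}\label{sec:pre}

Let $(X,d)$ be a metric space with bounded geometry. We write $B(x,R)$ for closed balls, $\Nd_R(A)$ for the closed $R$-neighbourhood of $A\subseteq X$, and $\chi_A$ for the operator of multiplication by the characteristic function of $A$. A set is \emph{$R$-connected} if any two of its points are joined by a chain in the set with steps of length at most $R$. For a finite set $F$, the \emph{averaging projection} $P_F$ is the projection of $\ell^2(F)$ onto the constants.

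\subsection{Roe algebras and quasi-local algebras}

An operator $T$ on $\ell^2(X;H_0)$ is \emph{locally compact} if $\chi_FT$ and $T\chi_F$ are compact for all finite $F$. It has \emph{propagation at most $R$} if $T_{x,y}=0$ for $d(x,y)>R$. It has \emph{$(R,\varepsilon)$-propagation} if $\|\chi_AT\chi_B\|\le\varepsilon$ whenever $d(A,B)\geq R$, and it is \emph{quasi-local} if for each $\varepsilon>0$ this holds for some $R$. The algebra $C^*(X;H_0)$ is the closure of the locally compact operators of finite propagation, and $C^*_q(X;H_0)$ consists of the locally compact quasi-local operators. They are equal if $X$ has Property A \cite[Theorem 3.3]{SZ20}, for instance if $X$ is a tree of bounded valency.

We fix an infinite-dimensional separable Hilbert space $H$ for the non-uniform algebras. Inclusions $\C\subseteq H_0\subseteq H$ give inclusions $C^*_u(X)\subseteq C^*(X;H_0)\subseteq C^*(X)$, and likewise for the quasi-local algebras. An operator is a \emph{ghost} if $\|T_{x,y}\|\to0$ as $(x,y)\to\infty$. The ghosts form ideals $G\subseteq C^*(X)$ and $G_q\subseteq C^*_q(X)$, which contain the compact operators $\K$.

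For non-empty $A\subseteq X$, let $I(A)$ be the closure of the set of elements of $C^*(X)$ supported in $\Nd_R(A)\times\Nd_R(A)$ for some $R$. This is an ideal. Suppose $X=A\cup B$ and each $\Nd_R(A)\cap\Nd_R(B)$ lies in some $\Nd_S(A\cap B)$. Then $I(A)+I(B)=C^*(X)$ and $I(A)\cap I(B)=I(A\cap B)$, and there is a Mayer--Vietoris sequence in $K$-theory \cite{HRY93}.

Suppose $T$ has $(R,\varepsilon)$-propagation and $E=\bigsqcup_jE_j$, with the $E_j$ at mutual distance at least $R$. Then
\begin{equation}\label{eq:offdiag}
\Big\|\chi_ET\chi_E-\sum_j\chi_{E_j}T\chi_{E_j}\Big\|\le4\varepsilon .
\end{equation}
Indeed, the difference is four times the mean of $\chi_AT\chi_{E\setminus A}$, where $A$ contains each $E_j$ independently with probability $1/2$.

Now let $X=\bigsqcup_nX_n$ be a \emph{coarse disjoint union} of finite spaces, so that $d(X_n,X\setminus X_n)\to\infty$. Put $T_n=\chi_{X_n}T\chi_{X_n}$. By \eqref{eq:offdiag}, $T-\sum_nT_n$ is compact for $T\in C^*_q(X)$. Hence $T\mapsto(T_n)$ is a $*$-homomorphism into $\prod_n\K(\ell^2(X_n;H))/\bigoplus_n\K(\ell^2(X_n;H))$. Taking ranks gives a homomorphism
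\[
\tr:K_0(C^*_q(X))\longrightarrow\mathcal Z:=\prod_n\Z\Big/\bigoplus_n\Z .
\]

\subsection{Ghosts on graphs with large girth}

In this subsection the $X_n$ are finite connected graphs with bounded valency and \emph{large girth}, that is, $\mathrm{girth}(X_n)\to\infty$.

\begin{defn}
A ball in $X_n$ is \emph{small} if its radius is at most $\mathrm{girth}(X_n)/5$. A set $E\subseteq X_n$ is \emph{$R$-thin} if each $R$-connected subset of $E$ lies in a small ball.
\end{defn}

Part (2) of the next lemma is \cite[Theorem E]{LZZ26a}, where it is also proved with Schur multipliers. We include the argument because it gives (1) as well.

\begin{lem}\label{lem:thin}
\begin{enumerate}
\item For $T\in G_q$ and $\varepsilon>0$ there is $R>0$ such that, for all large $n$, we have $\|T\chi_E\|\le\varepsilon$ for every $R$-thin set $E\subseteq X_n$.
\item The inclusion induces an isomorphism $C^*(X)/G\cong C^*_q(X)/G_q$.
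\end{enumerate}
\end{lem}

\begin{proof}
For a finitely supported function $\phi$, let $T^\phi$ have entries $\phi(d(x,y))T_{x,y}$. There are finitely supported functions $\phi_k$ on the non-negative integers, tending to $1$ pointwise, such that the Schur multipliers $T\mapsto T^{\phi_k}$ on any tree have completely bounded norm at most $2$ \cite[Section 12.3]{BO08}. On a tree of bounded valency they therefore converge to the identity pointwise on the Roe algebra.

Each small ball is isometric to a tree. Place disjoint isometric copies of all small balls $B$ in one regular tree. For $T\in C^*_q(X)$, the operator $\bigoplus_B\chi_BT\chi_B$ on this tree is quasi-local and locally compact, so it lies in the Roe algebra. Thus
\begin{equation}\label{eq:balls}
\sup_{B\text{ small}}\|\chi_B(T-T^{\phi_k})\chi_B\|\longrightarrow0\qquad(k\to\infty).
\end{equation}

(1) Put $S=T^*T$. Each $S^{\phi_k}$ is a ghost of finite propagation, so its blocks tend to zero in norm. By \eqref{eq:balls}, the supremum of $\|\chi_BS\chi_B\|$ over small balls $B\subseteq X_n$ tends to zero as $n\to\infty$. Choose $R$ such that $S$ has $(R,\varepsilon^2/8)$-propagation, and apply \eqref{eq:offdiag} to the maximal $R$-connected subsets of $E$.

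(2) Put $\|T\|_\loc=\sup_R\limsup_n\sup_{x\in X_n}\|T\chi_{B(x,R)}\|$. By quasi-locality, this seminorm on $C^*_q(X)$ is submultiplicative, and it does not change if we use $\chi_{B(x,R)}T\chi_{B(x,R)}$ in the definition. So it is a $C^*$-seminorm. Its null space is $G_q$, hence it is the quotient norm of $C^*_q(X)/G_q$. By \eqref{eq:balls}, $\|T-T^{\phi_k}\|_\loc\to0$. So the injective $*$-homomorphism in (2) has dense range, and is onto.
\end{proof}

\section{An obstruction in $K$-theory}\label{sec:obs}

In this section we define a homomorphism $\kappa$ on $K_0(C^*_q(X))$ and give a criterion for it to vanish on classes from the Roe algebra. Throughout, $X=\bigsqcup_nX_n$ is a coarse disjoint union of finite connected Schreier graphs of the free group $F_2=\langle a,b\rangle$, with large girth.

\subsection{Two traces}

A class is called \emph{diagonal} if it comes from the $K$-theory of an algebra of operators of propagation zero.

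\begin{lem}\label{lem:kappa}
\begin{enumerate}
\item For non-empty $A\subseteq X$, every element of $K_0(I(A))$ is the sum of a diagonal class and a class from $K_0(I(A)\cap G)$.
\item There is a homomorphism $\kappa:K_0(C^*_q(X))\to\mathcal Z$ which vanishes on diagonal classes and agrees with $\tr$ on classes from $K_0(G_q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal D$ be the closure of $\bigcup_R\ell^\infty(\Nd_R(A);\K(H))$, and let $\bar{\mathcal D}=\mathcal D/c_0(X;\K(H))$. Then $K_1(\bar{\mathcal D})=0$, and the map $K_0(\mathcal D)\to K_0(\bar{\mathcal D})$ is onto. The group $K_0(\bar{\mathcal D})$ consists of the functions $X\to\Z$ supported in some $\Nd_R(A)$, modulo the finitely supported ones.

The products $Tw$ with $T\in\mathcal D$ and $w\in F_2$ span a dense subspace of $I(A)/(I(A)\cap G)$. Taking the diagonal is a faithful conditional expectation from this quotient onto $\bar{\mathcal D}$. It kills $Tw$ for $w\neq1$, since $w$ has only finitely many fixed points. Hence the quotient is the reduced crossed product $\bar{\mathcal D}\rtimes_rF_2$. The Pimsner--Voiculescu exact sequence \cite{PV82} gives
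\[
K_0(\bar{\mathcal D})^2\xrightarrow{\ (1-a_*,\,1-b_*)\ }K_0(\bar{\mathcal D})\longrightarrow K_0(\bar{\mathcal D}\rtimes_rF_2)\longrightarrow K_1(\bar{\mathcal D})^2=0 .
\]
This proves (1).

Take $A=X$. Summing a function over each $X_n$ is an $F_2$-invariant map $K_0(\bar{\mathcal D})\to\mathcal Z$, so it descends to $K_0(C^*(X)/G)$. By Lemma \ref{lem:thin}(2) we obtain $\tr_\loc:K_0(C^*_q(X))\to\mathcal Z$, which vanishes on classes from $K_0(G_q)$ and agrees with $\tr$ on diagonal classes. Set $\kappa=\tr-\tr_\loc$.
\end{proof}

\subsection{A vanishing criterion}

\begin{prop}\label{prop:vanish}
Let $X^0\subseteq X$ be non-empty and let $f_n:X_n\to\R^{M_n}$ be maps. Suppose that for every $R>0$ the following hold for all large $n$, where $W_n=\Nd_R(X^0)\cap X_n$:
\begin{enumerate}
\item[(a)] $|f_n(x)-f_n(y)|\le3R$ whenever $x,y\in W_n$ and $d(x,y)\le R$;
\item[(b)] $\{x\in W_n:|f_n(x)-v|\le R\}$ is $R$-thin for every $v\in\R^{M_n}$.
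\end{enumerate}
Then $\kappa$ vanishes on the image of $K_0(I(X^0))$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:kappa}, it suffices to show that $\tr([p]-[e])=0$ when $e\in M_k(\C)$ and $p=e+T$ are projections with $T\in M_k(I(X^0)\cap G)$.

\emph{Step 1: finite-dimensional approximation.} Choose $R$ and a self-adjoint locally compact $S$ of propagation at most $R$, supported on $\Nd_R(X^0)$, with $\|S-T\|<0.01$. After compressing $S_n$, we may assume that it is supported on $\mathcal H_n=\ell^2(W_n;H_n^k)$ for a finite-dimensional $H_n\subseteq H$, and still $\|S_n-T_n\|<0.01$. For large $n$, the spectrum of $e+S_n$ is within $0.02$ of $\{0,1\}$. Its spectral projection $p_n$ near $1$ satisfies
\begin{equation}\label{eq:pn}
\|p_n-e-T_n\|\le0.03,
\end{equation}
and equals $e$ on $\mathcal H_n^\perp$. We restrict $p_n$ and $e$ to $\mathcal H_n$. We must show that they have the same rank for large $n$.

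\emph{Step 2: an index.} Write $M=M_n$. Let $\mathcal S=L^2(\R^M;\Lambda\C^M)$, graded by the parity operator $\gamma$. For $v\in\R^M$ put $c(v)=v\wedge\cdot+(v\wedge\cdot)^*$, so that $\|c(v)\|=|v|$. With $v$ as the variable, the Bott--Dirac operator centred at $w\in\R^M$ is
\[
\mathcal B_w=M^{-1}(\mathrm d+\mathrm d^*)+c(v-w).
\]
It is odd and self-adjoint, has compact resolvent and has index one (see \cite{HKT98}). Moreover, as quadratic forms,
\begin{equation}\label{eq:bott}
\mathcal B_w^2=-M^{-2}\sum_j\frac{\partial^2}{\partial v_j^2}+|v-w|^2+\frac{2\deg-M}{M}\ \geq\ |v-w|^2-1 .
\end{equation}
Let $\mathcal B$ act on $\mathcal H_n\otimes\mathcal S$ as $\mathcal B_{f_n(x)}$ over the point $x$. It commutes with $e$. The entries of $[S_n,\mathcal B]$ are $(S_n)_{x,y}\otimes c(f_n(x)-f_n(y))$, so by (a) and bounded geometry its norm is bounded independently of $n$. The Cauchy integral formula then gives $\|[p_n,\mathcal B]\|\le C$, with $C$ independent of $n$.

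On $\mathcal H_n\oplus\mathcal H_n$ put
\[
\Pi=\begin{pmatrix}p_n&0\\0&e\end{pmatrix},\qquad F=\begin{pmatrix}0&p_ne\\ep_n&0\end{pmatrix},
\]
and let $\mathcal B$ act diagonally. Grade $\mathcal E=p_n\mathcal H_n\oplus e\mathcal H_n$ by its two summands. For $\lambda>0$, the operator
\[
Q=F\otimes\gamma+\lambda\Pi\mathcal B\Pi
\]
on $\mathcal E\otimes\mathcal S$ is odd for the product grading, and is a bounded perturbation of $\lambda\otimes\mathcal B_0$. So its index is $\rank p_n-\rank e$. Fix $\lambda$ with $\lambda^2C^2+\lambda C+\lambda^2\le0.01$. It remains to prove that $\ker Q=0$ for large $n$.

\emph{Step 3: localisation.} Suppose $\zeta\in\ker Q$ is a unit vector. Then $(F\otimes\gamma+\lambda\mathcal B)\zeta=\lambda(1-\Pi)\mathcal B\Pi\zeta$ has norm at most $\lambda C$. The anticommutator of $F\otimes\gamma$ and $\mathcal B$ is $\gamma[F,\mathcal B]$, of norm at most $C$. Expanding the square and using \eqref{eq:bott}, we get
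\begin{equation}\label{eq:small}
\|F\zeta\|^2+\lambda^2\big\|\,|v-f_n(x)|\,\zeta\big\|^2\le0.01 .
\end{equation}
Let $\chi$ be the characteristic function of $\{(x,v):|v-f_n(x)|\le1/\lambda\}$. Then $\|(1-\chi)\zeta\|\le0.1$. For each $v$, the slice $E_v=\{x\in W_n:|v-f_n(x)|\le1/\lambda\}$ is $R'$-thin by (b), for any prescribed $R'$ and all large $n$. So Lemma \ref{lem:thin}(1) and \eqref{eq:pn} give
\[
\|(p_n-e)\chi\|\le\sup_v\|(p_n-e)\chi_{E_v}\|\le0.1
\]
for large $n$. Hence $\|(p_n-e)\zeta\|\le0.2$, where $p_n-e$ acts diagonally. Since $\zeta=\Pi\zeta$, we have $\|F\zeta\|^2=1-\|(p_n-e)\zeta\|^2\geq0.96$. This contradicts \eqref{eq:small}.
\end{proof}

\section{A deformation of the averaging projection}\label{sec:box}

In this section we construct projections $p_t$ from the Dirac operator of a box. We show that $p_t$ almost commutes with every function that almost commutes with the heat kernel at time $t$. Fix integers $q,m\geq2$ and put $Y=\{1,\dots,q\}^m$. \emph{All constants in this section are independent of $q$ and $m$.}

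\subsection{The heat kernel}

Let $\mathbf e_1,\dots,\mathbf e_m$ be the standard basis. For a function $g$ on $Y$, put $\nabla_kg(y)=g(y+\mathbf e_k)-g(y)$ if $y_k<q$, and $\nabla_kg(y)=0$ otherwise. Write
\[
|\nabla g|^2=\sum_k|\nabla_kg|^2,\qquad\Delta=\sum_k\nabla_k^*\nabla_k,\qquad K_t=e^{-t\Delta}.
\]
The matrix $K_t$ is symmetric and stochastic. It is the $m$-th tensor power of the corresponding matrix $k_t$ on $\{1,\dots,q\}$. The least non-zero eigenvalue of $\Delta$ is $2-2\cos(\pi/q)\geq4/q^2$.

Let $\varphi:\Z\to\{1,\dots,q\}$ be the folding map, which fixes $1,\dots,q$ and is invariant under the reflections in $\frac12$ and $q+\frac12$. Then $k_t(s,\cdot)$ is the law of $\varphi(s+\mathsf N^+-\mathsf N^-)$, where $\mathsf N^\pm$ are independent Poisson variables of mean $t$.

\begin{lem}\label{lem:gradient}
If $g:Y\to[0,1]$ and $\tau>0$, then $|\nabla K_\tau g|^2\le1/\tau$ everywhere.
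\end{lem}

\begin{proof}
Fix $y$, and write $K_\tau g(y)=\E\,U$ with $U=g\big((\varphi(y_k+\mathsf N_k^+-\mathsf N_k^-))_k\big)$. The law of $\mathsf N_k^++1$ has density $j\mapsto j/\tau$ with respect to that of $\mathsf N_k^+$. So for $y_k<q$ we have $\nabla_kK_\tau g(y)=\E[U(\mathsf N_k^+-\tau)/\tau]$. The variables $(\mathsf N_k^+-\tau)/\sqrt\tau$ are orthonormal, and Bessel's inequality applies.
\end{proof}

The next lemma comes from an averaged logarithmic Sobolev inequality.

\begin{lem}\label{lem:entropy}
There is an absolute constant $C_0$ with the following property. Let $\tau\geq1$, $L>1$, $u:Y\to[0,\infty)$ and $w=(K_\tau u^2)^{1/2}$. Then
\[
\sum_{y,y':\ u(y)>Lw(y')}K_\tau(y,y')\,u(y)^2\le\frac{C_0\tau\|\nabla u\|_2^2+\|u\|_2^2}{2\log L}.
\]
\end{lem}

\begin{proof}
For a probability measure $\mu$ and $g\geq0$, put $\Ent_\mu(g^2)=\int g^2\log(g^2/\|g\|_{L^2(\mu)}^2)\,d\mu$. Suppose $\|g\|_{L^2(\mu)}=1$ and let $\delta=\|g-1\|_{L^4(\mu)}$. By the inequalities of Jensen and Cauchy--Schwarz,
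\[
\Ent_\mu(g^2)\le\log\int g^4\,d\mu=\log\Big(1+\int(g^2-1)^2d\mu\Big)\le\log\big(1+\delta^2(2+\delta)^2\big)\le8\delta^2 .
\]
For $c\geq0$ we have $|c-1|\le\|g-c\|_{L^2(\mu)}$, so $\delta\le2\|g-c\|_{L^4(\mu)}$. By homogeneity,
\begin{equation}\label{eq:ent}
\Ent_\mu(g^2)\le32\|g-c\|^2_{L^4(\mu)}\qquad\text{for all }g\geq0,\ c\geq0 .
\end{equation}

Now let $g\geq0$ be a function on $\{1,\dots,q\}$, and put $\omega(j)=\mathbb P(|\mathsf N^+-\mathsf N^-|\geq|j|)^{1/4}$, where $\mathsf N^\pm$ have mean $\tau$. As $\varphi$ is $1$-Lipschitz, telescoping gives
\[
\|g-g(s)\|_{L^4(k_\tau(s,\cdot))}\le\sum_{r=1}^{q-1}|g(r+1)-g(r)|\,\omega(r-s).
\]
We have $\E\,e^{\pm(\mathsf N^+-\mathsf N^-)/\sqrt\tau}=\exp\big(2\tau(\cosh\tau^{-1/2}-1)\big)\le3$. Hence $\omega(j)^4\le6e^{-|j|/\sqrt\tau}$ and $\|\omega\|_1=O(\sqrt\tau)$. By \eqref{eq:ent} and Young's inequality,
\[
\sum_s\Ent_{k_\tau(s,\cdot)}(g^2)\le C_0\tau\|\nabla g\|_2^2 .
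\]

The entropy with respect to a product measure is at most the sum of the expected entropies in the separate variables \cite[Theorem 4.10]{BLM13}. Apply this to $K_\tau(y',\cdot)$ and sum over $y'$. Since $k_\tau$ is doubly stochastic, we obtain
\[
\sum_{y,y'}K_\tau(y,y')\,u(y)^2\log\frac{u(y)^2}{w(y')^2}=\sum_{y'}\Ent_{K_\tau(y',\cdot)}(u^2)\le C_0\tau\|\nabla u\|_2^2 .
\]
Each term on the left is at least $-K_\tau(y,y')w(y')^2$, and these lower bounds add up to $-\|u\|_2^2$. On the terms with $u(y)>Lw(y')$ the logarithm exceeds $2\log L$. The lemma follows.
\end{proof}

\subsection{The cubical Dirac operator}

Write $\xi\in\ell^2(Y;\Lambda\C^m)$ as $\sum_S\xi_S\mathbf e_S$, with $S\subseteq\{1,\dots,m\}$. The space $\mathcal C$ of \emph{cubical cochains} consists of those $\xi$ for which $\xi_S(y)=0$ whenever $y_k=q$ for some $k\in S$. Functions on $Y$ act on $\mathcal C$ by multiplication. Let $\gamma$ be the parity grading, and define operators on $\mathcal C$ by
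\[
\partial\xi=\sum_k\mathbf e_k\wedge\nabla_k\xi,\qquad D=\partial+\partial^* .
\]
The complex $(\mathcal C,\partial)$ is the $m$-th graded tensor power of the difference map $\nabla:\C^q\to\C^{q-1}$. So $D^2$ acts on $\xi_S$ as a sum of $m$ operators, namely $\nabla^*\nabla$ in each variable $k\notin S$ and $\nabla\nabla^*$ in each variable $k\in S$. Hence $\ker D$ consists of the constants in degree zero, and the other eigenvalues of $D^2$ are at least $4/q^2$. If $g(q)=0$, then $\|\nabla^*g\|^2=|g(1)|^2+\|\nabla g\|^2$. Therefore
\begin{equation}\label{eq:bochner}
\sum_k\|\nabla_k\xi\|^2\le\|D\xi\|^2\qquad(\xi\in\mathcal C).
\end{equation}

For $t\geq1$ put
\[
Z_t=(\gamma+\sqrt tD)^{-1}=(\gamma+\sqrt tD)(1+tD^2)^{-1}.
\]
This is a self-adjoint contraction with $\|DZ_t\|\le t^{-1/2}$. Since $\frac12(\gamma Z_t+Z_t\gamma)=Z_t^2$, the operator $\frac12(1-\gamma)+Z_t$ is a projection.

\begin{lem}\label{lem:dirac}
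For $g:Y\to\R$ and $t\geq1$ we have $\|[Z_t,g]\|\le4\sqrt t\,\max_Y|\nabla g|$.
\end{lem}

\begin{proof}
We have
\[
[\partial,g]\xi=\Big(\sum_k(\nabla_kg)\mathbf e_k\Big)\wedge\xi+\sum_k(\nabla_kg)\,\mathbf e_k\wedge\nabla_k\xi .
\]
At each point this has norm at most $|\nabla g|(|\xi|+|\nabla\xi|)$. By \eqref{eq:bochner}, $\|[\partial,g]Z_t\|\le2\max|\nabla g|$. Now use $[Z_t,g]=-\sqrt t\,Z_t([\partial,g]-[\partial,g]^*)Z_t$.
\end{proof}

\subsection{The projections $p_t$}\label{subsec:pt}

Let $\mathbb F$ be a field of odd prime order between $2^m$ and $2^{m+1}$, and put
\[
\Theta=\mathbb F^2,\qquad\Omega=Y\times\Theta .
\]
Identify $\Theta$ with its dual group. Choose distinct characters $\psi_S$, for $S\subseteq\{1,\dots,m\}$, on the parabola $\{(x,x^2)\}$, with $\psi_\emptyset=1$. The sum of two points of the parabola determines the unordered pair. Expanding the square of $\sum_Sc_S\psi_S$ therefore gives
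\begin{equation}\label{eq:sidon}
\E_{\theta\in\Theta}\Big|\sum_Sc_S\psi_S(\theta)\Big|^4\le2\Big(\sum_S|c_S|^2\Big)^2 .
\end{equation}
Define an isometry $J:\mathcal C\to\ell^2(\Omega)\oplus\ell^2(\Omega)$ by
\[
(J\xi)(y,\theta)=|\Theta|^{-1/2}\Big(\sum_{|S|\text{ even}}\xi_S(y)\psi_S(\theta),\ \sum_{|S|\text{ odd}}\xi_S(y)\psi_S(\theta)\Big).
\]
It commutes with functions on $Y$, and it intertwines $\frac12(1-\gamma)$ with $e:=\diag(0,1)$. Hence
\[
p_t:=e+JZ_tJ^*
\]
is a projection.

\begin{lem}\label{lem:pt}
For $t,t'\geq1$:
\begin{enumerate}
\item $\Tr(p_t-e)=1$, and all entries of $p_t-e$ have modulus at most $2^{-m}$;
\item $\|p_t-p_{t'}\|\le|\sqrt{t/t'}-1|$;
\item $\|p_{q^2}-\diag(P_\Omega,1)\|<1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Tr Z_t=\Tr\gamma(1+tD^2)^{-1}=1$, because the contributions of the non-zero eigenvalues of $D^2$ cancel. The image of a standard basis vector under $J^*$ has squared norm at most $2^m/|\Theta|\le2^{-m}$. This proves (1). Part (2) follows from $Z_t-Z_{t'}=(\sqrt{t'}-\sqrt t)Z_tDZ_{t'}$. Finally, $Z_{q^2}$ is the identity on $\ker D$, and has norm at most $5^{-1/2}$ on $(\ker D)^\perp$. This gives (3).
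\end{proof}

We can now prove the main estimate.

\begin{prop}\label{prop:key}
For every $\varepsilon>0$ there is $\delta>0$, independent of $q$, $m$ and $t\geq1$, such that every $h:\Omega\to[0,1]$ with $\|[h,K_t\otimes P_\Theta]\|\le\delta$ satisfies $\|[h,p_t]\|\le\varepsilon$.
\end{prop}

\begin{proof}
Let $j\geq1$ be an integer and $L>1$, both to be chosen, and let $\tau=jt$. Put $\bar h(y)=\E_\theta h(y,\theta)$ and $g=K_\tau\bar h$. We shall show that $h$ and $g$ almost agree on the image of the unit ball under $JZ_t$. Put
\[
V(y)=\E_\theta|h(y,\theta)-g(y)|^2,\qquad\Phi(y,y')=\E_{\theta,\theta'}|h(y,\theta)-h(y',\theta')|^2\le1 .
\]
By convexity, $V(y)\le\sum_{y'}K_\tau(y,y')\Phi(y,y')$.

Let $\xi=Z_t\eta$ with $\|\eta\|\le1$. Put $u(y)=|\xi(y)|$ and $w=(K_\tau u^2)^{1/2}$. Then $\|w\|_2=\|u\|_2\le1$, and $\|\nabla u\|_2^2\le1/t$ by \eqref{eq:bochner}. Since $K_\tau\otimes P_\Theta=(K_t\otimes P_\Theta)^j$, the double commutator $[h,[h,K_\tau\otimes P_\Theta]]$ has norm at most $2j\delta$. Pairing it with $u\otimes|\Theta|^{-1/2}$ and $w\otimes|\Theta|^{-1/2}$ gives
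\[
\sum_{y,y'}K_\tau(y,y')\Phi(y,y')u(y)w(y')\le2j\delta .
\]
We use this for the pairs with $u(y)\le Lw(y')$, and Lemma \ref{lem:entropy} for the others, to obtain
\[
\sum_yV(y)u(y)^2\le\beta:=2Lj\delta+\frac{C_0j+1}{2\log L}.
\]
Now apply the Cauchy--Schwarz inequality in $\theta$, together with \eqref{eq:sidon} and $|h-g|\le1$, and then the Cauchy--Schwarz inequality in $y$:
\[
\|(h-g)J\xi\|^2\le\sqrt2\sum_yV(y)^{1/2}u(y)^2\le\sqrt{2\beta}.
\]
Thus $\|(hJ-Jg)Z_t\|\le(2\beta)^{1/4}$. We have
\[
[h,p_t]=(hJ-Jg)Z_tJ^*+J[g,Z_t]J^*-JZ_t(hJ-Jg)^* .
\]
So Lemmas \ref{lem:gradient} and \ref{lem:dirac} yield $\|[h,p_t]\|\le2(2\beta)^{1/4}+4/\sqrt j$. To finish, choose $j$ large, then $L$ large, then $\delta$ small.
\end{proof}

\section{Construction of the graphs}\label{sec:graphs}

In this section we construct graphs for which the operators $K_t\otimes P_\Theta$ belong to the uniform Roe algebra and Proposition \ref{prop:vanish} applies.

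\subsection{Parameters}

Fix $n\geq1$. Everything below depends on $n$, which we mostly omit from the notation. Put $q=36n$. Choose a positive integer $\tau_0$ such that all entries of $k_\tau$ are at most $2/q$ for $\tau\geq\tau_0$. Put $L=\tau_0\lceil\log_2(8q)\rceil$. Choose a multiple $N$ of $40$ such that
\begin{equation}\label{eq:N}
N\geq10nL,\qquad N\geq16n\log q,\qquad22(N/8)^{-1/6}<1-e^{-4/q^2}.
\end{equation}
For $i\in\Z/N$, let $\rho(i)$ be the cyclic distance from $i$ to $\{N/4,-N/4\}$, and set
\[
t_i=\begin{cases}1,&n\text{ odd},\\ \max\{1,\,q^2e^{-\rho(i)/n}\},&n\text{ even}.\end{cases}
\]
In both cases $|\log(t_{i+1}/t_i)|\le1/n$, and $t_i=1$ when $i$ is within $N/8$ of $0$ or $N/2$.

The dimension $m\geq n$ is chosen last. Given permutations $\pi_i$ of $\Theta$ and $\sigma_{i,\theta}$ of $Y$, define permutations of $\Omega$ by $s_i(y,\theta)=(\sigma_{i,\theta}y,\pi_i\theta)$. Let $X_n$ be the Schreier graph of the action of $F_2$ on $\Omega\times\Z/N$ given by
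\[
a(\omega,i)=(\omega,i+1),\qquad b(\omega,i)=(s_i\omega,i).
\]
We call $\Omega\times\{i\}$ the $i$-th \emph{level} of $X_n$. Identifying permutations with their matrices, put
\[
A_{i,l}=\frac1{2l}\sum_{j=i}^{i+l-1}(s_j+s_j^{-1}).
\]

\begin{prop}\label{prop:random}
For all sufficiently large $m$, the permutations can be chosen so that:
\begin{enumerate}
\item $X_n$ has girth $N$;
\item for all $i$ and $2\le l\le N$,
\[
\|A_{i,l}-K_{t_i}\otimes P_\Theta\|\le22\,l^{-1/6}+\max_{i\le j<i+l}|\log(t_j/t_i)|;
\]
\item if $t_i=1$, then $\|\sigma_{i,\theta}y-y\|_1\le6m$ for all $\theta$ and $y$;
\item every non-backtracking path of length less than $N$ with at least $L$ $b$-edges has two vertices whose $Y$-coordinates are more than $nm$ apart in the $\ell^1$-norm.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The permutations $\pi_i$ and property (1).} Choose the $\pi_i$ independently and uniformly, and let $m\to\infty$. By Friedman's theorem \cite{Fri08}, for fixed $l\geq2$ the non-trivial eigenvalues of $\sum_{j=i}^{i+l-1}(\pi_j+\pi_j^{-1})$ have modulus at most $2\sqrt{2l-1}+o(1)$ with probability tending to one. The numbers of cycles of lengths $1,\dots,N-1$ in the Schreier graph of the $\pi_i$ converge jointly to independent Poisson variables (see \cite{DJPP13}), so they all vanish with probability bounded away from zero. For large $m$ we can therefore fix the $\pi_i$ so that
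\begin{equation}\label{eq:friedman}
\Big\|\frac1{2l}\sum_{j=i}^{i+l-1}(\pi_j+\pi_j^{-1})-P_\Theta\Big\|\le\frac2{\sqrt l}\qquad(i\in\Z/N,\ 2\le l\le N),
\end{equation}
and no non-trivial reduced word of length less than $N$ in the $\pi_i$ has a fixed point.

A non-trivial reduced word in $a,b$ of length less than $N$ is either a power of $a$, or moves the $\Theta$-coordinate of a given point by such a word in the $\pi_i$. So the quotient graph $\Theta\times\Z/N$ has girth $N$. The same holds for $X_n$, whatever the $\sigma_{i,\theta}$ are.

\emph{The permutations $\sigma_{i,\theta}$.} The edges of the path $\{1,\dots,q\}$ split into two matchings. These give $2m$ involutions of $Y$, each of which changes one coordinate by at most one, and their sum is $2m-\Delta$. Independently for each $(i,\theta)$, let $\sigma_{i,\theta}$ be a product of uniformly and independently chosen involutions from this list, the number of factors being Poisson with mean $2mt_i$. Then $\E\sigma_{i,\theta}=\E\sigma_{i,\theta}^{-1}=K_{t_i}$. We show that each of (2)--(4) holds with probability tending to one as $m\to\infty$.

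\emph{Property (2).} It suffices to treat one pair $(i,l)$. We first estimate a scalar matrix. Let $\epsilon_{j,\theta}$ be independent random signs, let $E_{\theta,\theta'}$ be the matrix units, and put
\[
S=\frac1{2l}\sum_{j=i}^{i+l-1}\sum_\theta\epsilon_{j,\theta}(E_{\pi_j\theta,\theta}+E_{\theta,\pi_j\theta}).
\]
For $u,v\in\{\pm1\}^\Theta$, Hoeffding's inequality gives $\mathbb P(\langle Su,v\rangle>3|\Theta|/\sqrt l)\le e^{-9|\Theta|/2}$. So outside an event of probability at most $e^{-|\Theta|}$,
\[
|\langle Su,v\rangle|\le3|\Theta|\,l^{-1/2}\|u\|_\infty\|v\|_\infty\qquad\text{for all real }u,v .
\]
Split a real unit vector as $u=u'+u''$, where $u''$ collects the entries of modulus greater than $l^{1/6}|\Theta|^{-1/2}$. Then $\|u''\|_1\le l^{-1/6}|\Theta|^{1/2}$. The matrix $S$ is dominated entrywise by the average in \eqref{eq:friedman}. Hence $\|S\|\le1$ and $\|Su''\|\le2l^{-1/2}+l^{-1/6}$. Outside the above event, it follows that
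\[
\|S\|\le3l^{-1/6}+2(2l^{-1/2}+l^{-1/6})\le9l^{-1/6}.
\]

Let $\widetilde S$ be defined like $S$, with $\sigma_{j,\theta}\otimes E_{\pi_j\theta,\theta}$ and its adjoint in place of the two matrix units. Take $\nu=m^2$ and expand $\E\Tr\widetilde S^{2\nu}$. Each term is the corresponding non-negative term of $\E\Tr S^{2\nu}$, multiplied by the expected trace of a permutation of $Y$. So symmetrisation gives
\begin{align*}
\E\|A_{i,l}-\E A_{i,l}\|^{2\nu}&\le2^{2\nu}\,\E\Tr\widetilde S^{2\nu}\le2^{2\nu}|Y|\,\E\Tr S^{2\nu}\\
&\le2^{2\nu}|Y||\Theta|\big((9l^{-1/6})^{2\nu}+e^{-|\Theta|}\big).
\end{align*}
Here $|Y||\Theta|\le4(4q)^m$ and $|\Theta|\geq4^m$. By Markov's inequality, $\|A_{i,l}-\E A_{i,l}\|\le20\,l^{-1/6}$ with probability tending to one. Finally, $\E s_j=K_{t_j}\otimes\pi_j$, and $\|K_t-K_{t'}\|\le|\log(t/t')|$ by the spectral theorem. With \eqref{eq:friedman}, this proves (2).

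\emph{Property (3).} A Poisson variable of mean $2m$ exceeds $6m$ with probability at most $e^{2m(e-1)-6m}\le e^{-2m}$. There are at most $4^{m+1}N$ pairs $(i,\theta)$.

\emph{Property (4).} Such a path is given by a starting point $(y,\theta,i)$ and a reduced word, so there are at most $4^{N+1}N(4q)^m$ of them. Its image in $\Theta\times\Z/N$ is not random and repeats no edge. Hence its $Y$-coordinate is a Markov chain, which moves by some $K_t$ with $t\geq1$ at each $b$-edge. The $\ell^1$-ball of radius $nm$ about $y$ has at most
\[
e^m\Big(\sum_{j\in\Z}e^{-|j|/n}\Big)^m\le(9n)^m
\]
points. After each further $\tau_0$ $b$-edges, the conditional probability of being in this ball is therefore at most $(2/q)^m(9n)^m=2^{-m}$. So the path stays in the ball with probability at most $2^{-mL/\tau_0}\le(8q)^{-m}$. A union bound finishes the proof.
\end{proof}

\subsection{The space $X$}

Fix such a graph $X_n$ for each $n$. By Proposition \ref{prop:random}(2) and \eqref{eq:N}, the eigenvalue $1$ of $A_{0,N/8}$ is simple. So the $s_i$ act transitively on $\Omega$, and $X_n$ is connected. Let $X=\bigsqcup_nX_n$ be a coarse disjoint union. Let $X^0$ consist of all $X_n$ with $n$ odd, together with the levels $0$ and $N/2$ of all $X_n$ with $n$ even.

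\begin{lem}\label{lem:X0}
The homomorphism $\kappa$ vanishes on the image of $K_0(I(X^0))$.
\end{lem}

\begin{proof}
Let $|i|$ be the cyclic distance from $i$ to $0$. Let $f_n(y,\theta,i)$ have the coordinates $m^{-1/2}1_{\{y_k>s\}}$, for $1\le k\le m$ and $1\le s<q$, and one further coordinate $|i|$. Then
\[
|f_n(y,\theta,i)-f_n(y',\theta',i')|^2=\|y-y'\|_1/m+(|i|-|i'|)^2 .
\]
We check the hypotheses of Proposition \ref{prop:vanish}. Fix $R$, and let $n$ be large. All levels of $X_n$ meeting $\Nd_{2R}(X^0)$ have $t_i=1$. By Proposition \ref{prop:random}(3), $f_n$ changes by at most $3$ along each edge there. This gives (a).

Suppose (b) fails for some $v$. Then the set in (b) contains a chain with steps at most $R$ whose ends are more than $N/5$ apart. Join consecutive points by geodesics and erase backtracking. We obtain a non-backtracking path of length $N/5$ whose image under $f_n$ lies within $4R$ of $v$. Its $Y$-coordinates are at most $64R^2m\le nm$ apart, so it has fewer than $L$ $b$-edges by Proposition \ref{prop:random}(4). Along a run of $j$ consecutive $a$-edges, $|i|$ varies by at least $j/2$, so $j\le16R$. The length of the path is therefore at most $(16R+1)L\le nL<N/5$, a contradiction.
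\end{proof}

\begin{lem}\label{lem:ql}
Let $\mathbf K$ and $\mathbf T$ act on the $i$-th level of each $X_n$ as $K_{t_i}\otimes P_\Theta$ and $p_{t_i}-e$, respectively. Then $\mathbf K\in C^*_u(X)$, and $\mathbf T$ is a ghost in $M_2(\Cq(X))$.
\end{lem}

\begin{proof}
The operator $\frac1{2l}\sum_{j=0}^{l-1}a^{-j}(b+b^{-1})a^j$ has finite propagation and acts on level $i$ as $A_{i,l}$. For large $n$, it differs from $\mathbf K$ on $X_n$ by at most $22\,l^{-1/6}+l/n$. As $l$ is arbitrary, $\mathbf K\in C^*_u(X)$.

Given $\varepsilon>0$, take $\delta$ from Proposition \ref{prop:key}. Since $\mathbf K\in C^*_u(X)$, there is $R$ such that $\|[h,\mathbf K]\|\le\delta$ for all $(1/R)$-Lipschitz $h:X\to[0,1]$. Applying Proposition \ref{prop:key} on each level, we get $\|[h,\mathbf T]\|\le\varepsilon$. If $d(A,B)\geq R$, take $h=\max\{0,1-d(\cdot,A)/R\}$. Then $\chi_A\mathbf T\chi_B=\chi_A[h,\mathbf T]\chi_B$ has norm at most $\varepsilon$. So $\mathbf T$ is quasi-local. It is a ghost by Lemma \ref{lem:pt}(1).
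\end{proof}

\section{The comparison map is neither injective nor surjective}\label{sec:main}

We keep the space $X$ of Section \ref{sec:graphs}. If $U\subseteq X$ is a union of levels, then $\mathbf p_U=e+\chi_U\mathbf T$ is a projection in $M_2(\Cq(X))$. Put
\[
z(U)=[\mathbf p_U]-[e]\in K_0(\Cq(X)).
\]
For disjoint $U$ and $U'$ we have $z(U\sqcup U')=z(U)+z(U')$. Indeed, the unitary that swaps the two summands over $U'$ conjugates $\mathbf p_U\oplus\mathbf p_{U'}$ to $\mathbf p_{U\sqcup U'}\oplus e$.

For a set $S$ of even positive integers, let $U_S^\pm$ be the union of the levels $\pm N/4$ of the graphs $X_n$ with $n\in S$. Let $P_S^\pm$ be the sum of the averaging projections of these levels. We write $P^\pm$ when $S$ consists of all even positive integers.

\begin{prop}\label{prop:equal}
The operators $P_S^\pm$ are ghost projections in $C^*_u(X)$, and $[P_S^+]=[P_S^-]$ in $K_0(\Cq(X))$.
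\end{prop}

\begin{proof}
On the levels $\pm N/4$ we have $t_i=q^2$, and $\|K_{q^2}\otimes P_\Theta-P_\Omega\|\le e^{-4}$. So the powers of $\chi_{U_S^\pm}\mathbf K$ converge in norm to $P_S^\pm$, which therefore lies in $C^*_u(X)$. It is a ghost because $|\Omega|\to\infty$. By Lemma \ref{lem:pt}(3), $z(U_S^\pm)=[P_S^\pm]$.

Let $U$ be the union of the levels $i$ with $-N/4\le i<N/4$ of the graphs $X_n$ with $n\in S$. By Lemma \ref{lem:pt}(2),
\[
\|a\,\mathbf p_U\,a^{-1}-\mathbf p_{aU}\|\le\exp(1/2)-1<1 .
\]
Since $a$ is a unitary in $C^*_u(X)$, we get $z(U)=z(aU)$. But $U\sqcup U_S^+=aU\sqcup U_S^-$, so $z(U_S^+)=z(U_S^-)$.
\end{proof}

In particular $P^\pm$ are quasi-local. By \cite[Theorem 3.11]{LNSZ21}, this says that the levels $N/4$, and likewise the levels $-N/4$, of the even-indexed graphs form a sequence of asymptotic expanders in the metric of $X$.

\begin{thm}\label{thm:main}
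For every non-zero separable Hilbert space $H_0$, the map $\iota_*:K_0(C^*(X;H_0))\to K_0(C^*_q(X;H_0))$ has uncountable kernel and uncountable cokernel. The element $[P^+]-[P^-]$ of the kernel has infinite order.
\end{thm}

\begin{proof}
All the classes we use come from the uniform algebras, and we distinguish them in the non-uniform ones. Since $\C\subseteq H_0\subseteq H$, it suffices to treat $H_0=H$. Write $1_S\in\mathcal Z$ for the class of the indicator function of $S$.

\emph{The kernel.} Let $X^+$ (respectively $X^-$) be the union of $X^0$ and all levels $i$ with $0\le i\le N/2$ (respectively $-N/2\le i\le0$). Then $X^+\cup X^-=X$ and $X^+\cap X^-=X^0$, and every path from $X^+$ to $X^-$ meets $X^0$. So the sequence
\[
K_0(I(X^0))\longrightarrow K_0(I(X^+))\oplus K_0(I(X^-))\longrightarrow K_0(C^*(X))
\]
is exact. Thus if $x^\pm\in K_0(I(X^\pm))$ have the same image in $K_0(C^*(X))$, then $x^+$ comes from $K_0(I(X^0))$, and $\kappa(x^+)=0$ by Lemma \ref{lem:X0}.

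Now $P_S^\pm\in I(X^\pm)$, and $\kappa[P_S^+]=\tr[P_S^+]=1_S$. As $\mathcal Z$ is torsion-free, $[P^+]-[P^-]$ has infinite order. Likewise, $[P_S^+]-[P_S^-]=[P_{S'}^+]-[P_{S'}^-]$ forces $1_S=1_{S'}$, that is, $S$ and $S'$ differ by a finite set. All these classes lie in the kernel by Proposition \ref{prop:equal}. So the kernel is uncountable.

\emph{The cokernel.} Let $X^{\rm odd}$ and $X^{\rm even}$ be the unions of the $X_n$ with $n$ odd and even. The ideals $I(X^{\rm odd})$ and $I(X^{\rm even})$ have sum $C^*(X)$ and intersection $\K$, and $K_1(\K)=0$. So every $x\in K_0(C^*(X))$ is a sum $x'+x''$ of classes from these two ideals. We have $\kappa(x')=0$ by Lemma \ref{lem:X0}. By Lemma \ref{lem:kappa}, $\kappa(x'')$ is the trace of a class from $I(X^{\rm even})\cap G$. Hence $\kappa(\iota_*x)$ vanishes at all large odd $n$.

For a set $S$ of odd positive integers, let $U_S$ be the union of the levels $0$ of the $X_n$ with $n\in S$. The class $z(U_S)$ comes from $K_0(G_q)$, so $\kappa(z(U_S))=\tr(z(U_S))=1_S$ by Lemma \ref{lem:pt}(1). Thus $z(U_S)$ and $z(U_{S'})$ agree modulo the image of $\iota_*$ only if $S$ and $S'$ differ by a finite set.
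\end{proof}

\section{Homology covers}\label{sec:cover}

In this section we prove Theorem \ref{intro:C}. The proof is an Eilenberg swindle, in which the walls used in \cite{AGS12} are cut one at a time.

Let $\Gamma$ be a finite connected graph with $m$ edges and girth greater than $g$. A vertex of its $\Z/2$-homology cover is determined by the mod $2$ chain of a path from the base point, which is a vector in $\{0,1\}^m$. So the cover has the following property.
\begin{itemize}
\item[$(*)_g$] The vertices are distinct points of $\{0,1\}^m$. Each edge changes exactly one coordinate, its \emph{label}. The labels along any non-backtracking path of length at most $g$ are distinct.
\end{itemize}
A graph with $(*)_g$ has girth greater than $g$, since each label occurs an even number of times on a cycle.

\begin{thm}\label{thm:cover}
Let $X$ be a coarse disjoint union of finite connected graphs $X_n\subseteq\{0,1\}^{m_n}$ with bounded valency which satisfy $(*)_{g_n}$, where $g_n\to\infty$. Then $K_*(G/\K)=K_*(G_q/\K)=0$, and $\iota_*:K_*(C^*(X))\to K_*(C^*_q(X))$ is an isomorphism.
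\end{thm}

Put $r=r_n=\lfloor g_n/10\rfloor$. For $0\le k\le m_n$, let $\mathcal Q_k$ be the partition of $X_n$ according to the first $k$ coordinates. For $Q\in\mathcal Q_k$, let $Q^+$ be its $r$-neighbourhood in $X_n$. Let $W_k$ be the $r$-neighbourhood in $X_n$ of the ends of the edges labelled $k$. If $Q\in\mathcal Q_{k-1}$ splits into two sets $Q_0,Q_1\in\mathcal Q_k$, then every path from $Q_0$ to $Q_1$ uses the label $k$. Hence
\begin{equation}\label{eq:split}
Q^+=Q_0^+\cup Q_1^+,\qquad Q_0^+\cap Q_1^+\subseteq W_k .
\end{equation}

\begin{lem}\label{lem:walls}
For $T\in G_q$, as $n\to\infty$,
\[
\max_k\|T_n\chi_{W_k}\|\to0\qquad\text{and}\qquad\max_k\max_{Q\in\mathcal Q_k}\|[T_n,\chi_{Q^+}]\|\to0 .
\]
\end{lem}

\begin{proof}
Let $n$ be large. Distinct edges with the same label are at least $g_n-1>3r$ apart. So $W_k$ is $r$-thin, and Lemma \ref{lem:thin}(1) gives the first claim.

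For the second, we show that $E=\{x\in X_n:r<d(x,Q)\le2r\}$ is $r$-thin. A non-backtracking path of length at most $g_n$ with both ends in $Q$ stays in $Q$, since otherwise one of the labels $1,\dots,k$ would occur twice. Let $x,y\in E$ with $d(x,y)\le r$, and let $x',y'$ be nearest points of $Q$ to $x,y$. The geodesics from $x'$ to $x$, from $x$ to $y$, and from $y$ to $y'$ form a path of length at most $5r$ with no edge inside $Q$. After erasing backtracking it lies in $Q$, so it is trivial and $x'=y'$. Hence each $r$-connected subset of $E$ lies in a ball of radius $2r$, as required.

By quasi-locality,
\[
\|(1-\chi_{Q^+})T_n\chi_{Q^+}\|\le\|\chi_ET_n\|+o(1)
\]
uniformly in $Q$. This tends to zero by Lemma \ref{lem:thin}(1). The same applies to $T^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Let $\mathcal A$ be $G/\K$ or $G_q/\K$, and let $\mathcal A'$ be the same algebra with coefficients in $H\otimes\ell^2(\N)$. For each $n$, identify the finitely many pairs $(k,Q)$, where $Q\in\mathcal Q_k$, with distinct basis vectors of $\ell^2(\N)$, taking $(0,X_n)$ first. Consider the expression
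\[
\sum_n\sum_k\sum_{Q\in\mathcal Q_k}\chi_{Q^+}T_n\chi_{Q^+}\otimes E_{(k,Q),(k,Q)} ,
\]
where the $E_{\cdot,\cdot}$ are matrix units. Let $\Psi_0(T)$, $\Psi(T)$ and $\Psi_\infty(T)$ be its parts with $k=0$, with $0<k<m_n$, and with $k=m_n$. These maps preserve local compactness, propagation bounds, quasi-locality and ghosts. By Lemma \ref{lem:walls}, they define mutually orthogonal $*$-homomorphisms $\mathcal A\to\mathcal A'$. For $k=m_n$ the sets $Q^+$ are small balls, so $\Psi_\infty=0$ by Lemma \ref{lem:thin}(1).

For $Q\in\mathcal Q_k$ with $k\geq1$, let $\widehat Q\in\mathcal Q_{k-1}$ be the set containing $Q$. By \eqref{eq:split},
\[
v=\sum_n\sum_{k\geq1}\sum_{Q\in\mathcal Q_k}\chi_{Q^+\setminus W_k}\otimes E_{(k,Q),(k-1,\widehat Q)}
\]
is a partial isometry. It has propagation zero, so it is a multiplier of $\mathcal A'$. Each $\widehat Q$ contains at most two sets $Q$, so Lemma \ref{lem:walls} and \eqref{eq:split} give
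\[
v^*v\,(\Psi_0+\Psi)(T)=(\Psi_0+\Psi)(T),\qquad v\,(\Psi_0+\Psi)(T)\,v^*=(\Psi+\Psi_\infty)(T)
\]
in $\mathcal A'$. Hence $(\Psi_0)_*+\Psi_*=\Psi_*$ on $K$-theory, and $(\Psi_0)_*=0$. But after identifying $H\otimes\ell^2(\N)$ with $H$, the map $\Psi_0$ is conjugation by an isometric multiplier, so it induces the identity. Thus $K_*(\mathcal A)=0$.

It follows that $K_*(G)\to K_*(G_q)$ is an isomorphism. Lemma \ref{lem:thin}(2) and the five lemma finish the proof.
\end{proof}

\section{Open questions}\label{sec:questions}

The space in Theorem \ref{thm:main} does not coarsely embed into Hilbert space, and neither does its odd part. Indeed, the normalised entries of $K_1\otimes P_\Theta$ on the levels $0$ form an escaping quasi-local coupling, which obstructs such an embedding by \cite[Theorem B]{LZZ26b}. For coarsely embeddable graphs with large girth, $\iota_*$ is injective on $K_0$ \cite[Theorem G]{LZZ26a}. The proof of Theorem \ref{thm:cover} uses that every wall is thin, and we do not know how to obtain such walls from an embedding into Hilbert space.

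\begin{question}
Is $\iota_*:K_*(C^*(X))\to K_*(C^*_q(X))$ an isomorphism for every space $X$ with bounded geometry that coarsely embeds into Hilbert space?
\end{question}

The swindle in Section \ref{sec:cover} needs coefficient spaces of unbounded dimension, so it does not apply to the uniform algebras.

\begin{question}
For $X$ as in Theorem \ref{thm:cover}, is $K_*(C^*_u(X))\to K_*(\Cq(X))$ an isomorphism?
\end{question}

\end{document}
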